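\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,mathrsfs,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\textbf{The $\varOmega$-deformed Abelian $\mathscr{N}=2^*$ theory to all instanton orders\\ from a one-loop string amplitude}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known string realisations of $\mathscr{N}=2^*$ theories on the two-parameter $\varOmega$ background give, at one loop and for $\alpha'\to0$, the perturbative part of the Nekrasov free energy. We realise the Abelian theory in the twisted sector of a type IIB orbifold, where gauge instantons are world-sheet instantons, and evaluate the genus-one vacuum amplitude exactly in $\alpha'$, in the mass and in both deformation parameters. In the field theory limit the twisted sector gives the complete five-dimensional Nekrasov free energy, with all instantons, while the untwisted sector gives an explicit gravitational term. We also show that, on the same flat geometry, the annulus amplitude of the $\mathrm{U}(M)$ D5-brane model has no $\alpha'$ corrections. Finally, we prove that the exact one-instanton term of the closed-string amplitude equals the ADHM integral of the S-dual orientifold.
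\end{abstract}

\tableofcontents

\section{Introduction}

The partition function of an $\mathscr{N}=2$ gauge theory on the $\varOmega$ background \cite{Nek,NO} is the product of a one-loop determinant and a sum over instantons. It depends on two rotation parameters $\epsilon_{1,2}$, which we also combine into $\epsilon_\pm=\epsilon_1\pm\epsilon_2$. For $\epsilon_+=0$ its logarithm is the rigid limit of the topological amplitudes of type II strings \cite{AGNT,BCOV}. A long-standing problem is to find physical string amplitudes that compute it when both parameters are present.

Angelantonj, Antoniadis and Samsonyan \cite{AAS} studied this problem for the Abelian $\mathscr{N}=2^*$ theory, building on Refs.~\cite{AFHNZ1,FZ}. They placed a D5-brane on a freely acting $\mathbb{Z}_N$ orbifold and showed that a series of annulus amplitudes reproduces the Nekrasov free energy. Their result has two restrictions. String oscillators contribute as soon as $\epsilon_+\neq0$, and the amplitude was evaluated only for $\alpha'\to0$ and $N\to\infty$. Moreover, it gives only the perturbative part, and the instantons were left as an open problem.

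Later work replaced the vertex operator insertions by flat Melvin backgrounds, whose relation to the $\varOmega$ deformation had been developed in \cite{HOR}. The case $\epsilon_+=0$ was treated in \cite{AA} for heterotic and open strings, and the general case in \cite{AAFJ} for the heterotic string. In the field theory limit these amplitudes again give the perturbative free energy. Instantons have been added separately, either by recovering the deformed ADHM action from disk amplitudes as $\alpha'\to0$ \cite{AFHNZ2,MZ}, or by taking the result of localisation as an input \cite{AS}.

On the field theory side the Abelian instanton sum is known in closed form \cite{IKS,PS,CNO,RW}, and it counts the Kaluza-Klein modes of a six-dimensional tensor multiplet \cite{KKKLL}. The closest precedent for our computation is due to Hohenegger and Iqbal \cite{HI}. They wrote the elliptic version of this sum as a theta transform of the equivariant elliptic genus of $\mathbb{C}^2$, and related it to a generating function of type II one-loop scattering amplitudes in a vacuum with more supersymmetry. Our aim is different. We look for a solvable string vacuum that contains the $\varOmega$-deformed $\mathscr{N}=2^*$ theory itself, and whose own free energy includes the instantons.

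Here we remove both restrictions of \cite{AAS}. We first put their D-brane model on a flat twisted geometry, and find that the oscillators cancel for all $\epsilon_\pm$ and all $N$. We then replace the D-brane by the fixed locus of the orbifold $(-1)^{F_L}I_4$ \cite{Kut,Sen}. This locus carries the same Abelian theory, but its instantons are fundamental strings. The torus amplitude can be evaluated exactly, with the result \eqref{main}. In the field theory limit its twisted sector becomes the complete Nekrasov free energy, eq.~\eqref{complete}, with no adjustable normalisation. The strategy of trading D-instantons for world-sheet instantons is borrowed from heterotic/type I duality \cite{BFKOV}, and the modular integral is unfolded as in \cite{DKL,DMVV}.

Section~\ref{sec:constr} describes the backgrounds. Section~\ref{sec:open} computes the annulus amplitude, directly for $\mathrm{U}(M)$. Section~\ref{sec:closed} contains the closed-string amplitude and its five- and four-dimensional limits. Section~\ref{sec:adhm} compares the exact one-instanton term with a D-instanton computation, and Section~\ref{sec:concl} concludes.

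\section{The construction of the backgrounds}\label{sec:constr}

\subsection{The twisted torus}

Consider type IIB strings on $\mathbb{R}^2\times\mathbb{C}^4$ with coordinates $(y_m,y_R;x_1,\dots,x_4)$, where $x_1,x_2$ span the Euclidean space-time. We impose the identifications
\begin{equation}
(y_m,y_R;x_a)\sim(y_m+2\pi r,\,y_R;\,e^{2\pi i v_a}x_a)\sim(y_m,\,y_R+2\pi R;\,e^{2\pi i w_a}x_a)\,,
\label{ident}
\end{equation}
with $r=1/(Nm)$, $N\ge2$, and the real twist vectors
\begin{equation}
v=\left(0,0,-\tfrac1N,\tfrac1N\right),\qquad
w=\left(\epsilon_1,\epsilon_2,\nu-\tfrac12\epsilon_+,-\nu-\tfrac12\epsilon_+\right).
\end{equation}
The first identification, along the circle $S^1_m$, is the Scherk-Schwarz orbifold of \cite{AAS}. The second, along $S^1_R$, is the five-dimensional $\varOmega$ background with its R-symmetry rotation. Our $\epsilon_{1,2}$ are dimensionless, and the angle $\nu$ makes the mass complex. The same vectors define the action on spinors. Since their components add up to zero, the spinors with weights $\pm(\frac12,\frac12,\frac12,\frac12)$ are invariant. The quotient is flat and has a free world-sheet description \cite{RT,DM}.

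The moduli of the base torus are
\begin{equation}
U=iU_2=i\,\frac Rr\,,\qquad T=T_1+iT_2=T_1+i\,\frac{rR}{\alpha'}\,,\qquad P=e^{2\pi iU}\,,\qquad Q=e^{2\pi iT}\,,
\end{equation}
where $T_1$ is the $B$-field. The two twists will combine into
\begin{equation}
\zeta=w-Uv=\left(\epsilon_1,\epsilon_2,\mu-\tfrac12\epsilon_+,-\mu-\tfrac12\epsilon_+\right),\qquad \mu=\nu+imR\,.
\end{equation}
We take the angles to be generic. Precisely, if $\|x\|$ is the distance from $x$ to the nearest integer, we assume that for some $c,\kappa>0$
\begin{equation}
\|k\,w_a\|\ge c\,k^{-\kappa}\qquad (k\ge1,\ a=1,\dots,4)\,.
\label{dioph}
\end{equation}
This holds for almost all $(\epsilon_1,\epsilon_2,\nu)$.

In single-valued coordinates, $\epsilon_-$ is an anti-self-dual field strength for the Kaluza-Klein vector of $S^1_R$, and $\epsilon_+$ is a self-dual one accompanied by a flux along $x_3,x_4$. The vacuum amplitude therefore generates the amplitudes with insertions of these fields \cite{AA,AAFJ}, and we shall compute it directly.

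\subsection{Two realisations of the gauge theory}

The first realisation is that of \cite{AAS}, with $M$ D5-branes at $x_3=x_4=0$.

In the second there are no branes. We divide instead by $(-1)^{F_L}I_4$, where $I_4$ reverses $x_3$ and $x_4$. Since $(-1)^{F_L}$ is a $2\pi$ rotation of the left-movers, this generator has the twist vectors
\begin{equation}
\left(0,0,\tfrac12,\tfrac12\right)\ \text{on the left}\,,\qquad \left(0,0,\tfrac12,-\tfrac12\right)\ \text{on the right}\,.
\label{Z2}
\end{equation}
It commutes with \eqref{ident} and preserves the two invariant right-moving supercharges.

The massless twisted states of this orbifold form an Abelian vector multiplet of six-dimensional $(1,1)$ supersymmetry, whose four scalars are a vector of the transverse $\mathrm{SO}(4)$ \cite{Kut,Sen}. This is the field content of one D5-brane. The twist $v$ therefore gives vector multiplets with masses $|nN|m$ and hypermultiplets with masses $|nN+1|m$, $n\in\mathbb{Z}$. For large $N$ we are left with the Abelian $\mathscr{N}=2^*$ theory.

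The orbifold is S-dual to a D5-brane on top of an O5$^-$-plane \cite{Sen}. There the gauge instantons are D1-branes wrapped on the torus, so here they are fundamental strings wrapped on the torus. Thus $T$ is the complexified gauge coupling and $Q$ counts instantons. The duality serves only to interpret $Q$, and is not used in computing the amplitude. The field theory limit is
\begin{equation}
N\to\infty\,,\qquad \alpha'=\frac{R}{NmT_2}\to0\,,\qquad\text{with } T,\ R,\ m,\ w\ \text{fixed}\,.
\label{ftlimit}
\end{equation}
In this limit $P=e^{-2\pi NmR}\to0$, while $Q$ and $\zeta$ do not change.

\subsection{The sum over spin structures}\label{sec:spin}

We regard $S^1_R$ as Euclidean time and compute the real part of $\log Z$. Terms with a single odd spin structure contain the antisymmetric tensor of the base torus. They change sign under time reflection, which conjugates $Z$, and so contribute only to its phase. The odd-odd sector of the closed string is discussed in Section~\ref{sec:torus}.

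Let $\tau$ be the world-sheet modulus and $q=e^{2\pi i\tau}$. If the $x_a$ are rotated by the vector $\beta$ along the cycle $1$ and by $\alpha$ along the cycle $\tau$, the theta functions have argument $z=\alpha-\tau\beta\in\mathbb{C}^4$. The eight chiral bosons and fermions, summed over the even spin structures, give
\begin{equation}
E(z|\tau)=\frac{\prod_a\theta_3(z_a)-\prod_a\theta_4(z_a)-\prod_a\theta_2(z_a)}{2\prod_a\theta_1(z_a)}
=\prod_{a=1}^4\frac{\theta_1(z'_a)}{\theta_1(z_a)}-\frac12\,.
\label{riemann}
\end{equation}
The second equality is Riemann's quartic identity \cite{Mum}, in which $z'$ is the orthogonal transform
\begin{equation}
z'=\tfrac12\left(z_1+z_2+z_3+z_4,\ z_1+z_2-z_3-z_4,\ z_1-z_2+z_3-z_4,\ z_1-z_2-z_3+z_4\right).
\end{equation}
From now on $\sum_az_a=0$. Then $z'_1=0$ and
\begin{equation}
E(z|\tau)=-\tfrac12\,.
\label{susyblock}
\end{equation}
If instead $z$ is replaced by $z+(0,0,x,x)$, the transformed vector is $(x,\,-x-z_3-z_4,\,z_1+z_3,\,-z_2-z_3)$, and hence
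\begin{equation}
E\big(z+(0,0,x,x)\big|\tau\big)=\psi(z|\tau)\,G(x)-\tfrac12\,,
\label{leftblock}
\end{equation}
where
\begin{equation}
\psi(z|\tau)=\frac{\theta_1(z_1+z_3)\,\theta_1(z_2+z_3)}{\theta_1(z_1)\,\theta_1(z_2)}\,,\qquad
G(x)=\frac{\theta_1(x)\,\theta_1(x+z_3+z_4)}{\theta_1(x+z_3)\,\theta_1(x+z_4)}\,.
\label{psiG}
\end{equation}
The function $G$ is elliptic in $x$. The limit of $\psi$ for $q\to0$ is
\begin{equation}
\psi_0(z)=\frac{\cos\pi(z_1-z_2)-\cos\pi(z_3-z_4)}{2\sin\pi z_1\,\sin\pi z_2}=1-\frac{\sin\pi z_3\,\sin\pi z_4}{\sin\pi z_1\,\sin\pi z_2}\,.
\label{psi0}
\end{equation}

World-sheets that do not wind around $S^1_R$ have $z_1=z_2=0$. They compute the vacuum energy density of the supersymmetric theory without $\varOmega$ deformation. This vanishes, because the numerator of \eqref{riemann} equals $-\prod_a\theta_1(z_a)=0$ on the supersymmetric side. We omit these sectors.

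\section{The D-brane amplitude at finite $\alpha'$}\label{sec:open}

\subsection{The annulus amplitude}

Let the $i$-th brane have holonomies $e^{2\pi ia'_i}$ and $e^{2\pi ia''_i}$ along the two circles, and set $a_i=a''_i-Ua'_i$ and $a_{ij}=a_i-a_j$. Consider an open-string loop that winds $l$ times around $S^1_m$ and $p\neq0$ times around $S^1_R$, so that $z=lv+pw$. The zero modes of $x_1,x_2$ give $\prod_{a=1}^2(2\sin\pi z_a)^{-2}$. The remaining modes give $E(z|it)\prod_{a=1}^42\sin\pi z_a$. Thus
\begin{equation}
\mathscr{A}=\sum_{i,j=1}^M\sum_{p\neq0}\sum_{l\in\mathbb{Z}}e^{2\pi i(la'_{ij}+pa''_{ij})}\int_0^\infty\frac{dt}{2t}\,\frac{rR}{2\alpha't}\,
e^{-\frac{\pi(r^2l^2+R^2p^2)}{2\alpha't}}\,\frac{\sin\pi z_3\sin\pi z_4}{\sin\pi z_1\sin\pi z_2}\,E(z|it)\,.
\end{equation}
By \eqref{susyblock} all string oscillators cancel. In \cite{AAS} the parameter $\epsilon_+$ couples to the transverse fermions but not to the transverse bosons, and this cancellation does not occur. The integral is now elementary, and \eqref{psi0} gives
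\begin{equation}
\mathscr{A}=\frac{U_2}{4\pi}\sum_{i,j=1}^M\sum_{p\neq0}\sum_{l\in\mathbb{Z}}e^{2\pi i(la'_{ij}+pa''_{ij})}\,\frac{\psi_0(lv+pw)-1}{l^2+p^2U_2^2}\,.
\end{equation}

\subsection{The perturbative free energy}

For real $x',x''$ and $p\ge1$, Poisson summation gives
\begin{equation}
\frac{U_2}{\pi}\sum_{l\in\mathbb{Z}}\frac{\cos2\pi(lx'+px'')}{l^2+p^2U_2^2}=\frac{\cos2\pi px''}{p}\sum_{n\in\mathbb{Z}}P^{\,p|n-x'|}=\frac1p\,\re\varPhi_p(x''-Ux')\,,
\label{poisson}
\end{equation}
where
\begin{equation}
\varPhi_p(x)=\frac{e^{2\pi ipx}+P^pe^{-2\pi ipx}}{1-P^p}\quad\text{for }0\le\im x<U_2\,,\qquad \varPhi_p(x+U)=\varPhi_p(x)\,.
\end{equation}
Using the symmetry under $i\leftrightarrow j$, we obtain
\begin{equation}
\mathscr{A}=\re\sum_{i,j=1}^M\sum_{p=1}^\infty\frac1p\,\frac{\cos(\pi p\epsilon_+)\,\varPhi_p(a_{ij})-\varPhi_p(a_{ij}+\mu)}{4\sin\pi p\epsilon_1\,\sin\pi p\epsilon_2}\,.
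\label{annulus}
\end{equation}
This is the perturbative Nekrasov free energy of the vector multiplets and hypermultiplets, together with their Kaluza-Klein towers. It holds for every $N$ and contains no $\alpha'$. As in field theory and in \cite{AAFJ}, perturbative series in $p$ are understood term by term when the angles are real.

For $M=1$ and $N\to\infty$, eq.~\eqref{annulus} is the real part of
\begin{equation}
F_{\rm pert}=\sum_{p=1}^\infty\frac1p\,\frac{\cos\pi p\epsilon_+-e^{2\pi ip\mu}}{4\sin\pi p\epsilon_1\,\sin\pi p\epsilon_2}\,.
\label{Fpert}
\end{equation}
This equals $\frac14(F^H-F^V)$ in the notation of Section 4.3 of \cite{AAS}, where our $e^{2\pi i\epsilon_{1,2}}$ and $e^{2\pi i\mu}$ are written as $e^{R\epsilon_{1,2}}$ and $e^{-mR}$.

\section{The closed-string amplitude}\label{sec:closed}

\subsection{The torus amplitude}\label{sec:torus}

We turn to the second realisation. Let $n=(n_1,n_2)$ and $l=(l_1,l_2)$ be the winding numbers around $(S^1_m,S^1_R)$ along the world-sheet cycles $1$ and $\tau$, and let $D=n_1l_2-n_2l_1$. The classical action is
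\begin{equation}
\begin{split}
S&=\frac{\pi}{\alpha'\tau_2}\left(r^2|l_1-\tau n_1|^2+R^2|l_2-\tau n_2|^2\right)-2\pi iT_1D\\
&=\frac{\pi T_2}{\tau_2U_2}\,\big|l_1+l_2U-\tau(n_1+n_2U)\big|^2-2\pi iTD\,,
\end{split}
\label{action}
\end{equation}
and the transverse fields are twisted by
\begin{equation}
z=(l_1-\tau n_1)\,v+(l_2-\tau n_2)\,w\,.
\end{equation}
The sectors $g,h=0,1$ of the orbifold \eqref{Z2} shift $z$ by half-periods $\omega=\frac12(g+h\tau)$. The even-even part of the amplitude is then
\begin{equation}
\int_{\mathcal{F}}\frac{d^2\tau}{2\tau_2}\,\frac{T_2}{\tau_2}\sum_{(l_2,n_2)\neq(0,0)}\ \sum_{l_1,n_1}e^{-S}\,\mathscr{Z}_\perp\,,
\end{equation}
where $\mathcal{F}$ is the fundamental domain, $d^2\tau=d\tau_1d\tau_2$, and
\begin{equation}
\mathscr{Z}_\perp=\frac12\sum_{g,h=0,1}(-1)^{g+h+gh}\,E\big(z+(0,0,\omega,\omega)\big|\tau\big)\,\overline{E\big(z+(0,0,\omega,-\omega)\big|\tau\big)}\,.
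\label{Zperp}
\end{equation}
The signs are fixed as follows. For $(g,h)=(1,0)$ the non-chiral bosons must give a positive factor. The denominators of the two blocks contain $\theta_1(z_4+\frac12)$ and the conjugate of $\theta_1(z_4-\frac12)=-\theta_1(z_4+\frac12)$, so a minus sign is needed. Modular transformations carry this sign to $(0,1)$ and $(1,1)$.

As a check, for $n=0$ the NS-NS ground states with $h=1$ appear in \eqref{Zperp} with the character
\begin{equation}
4\cos\pi(z_3-z_4)\,\cos\pi(z_3+z_4)=2\cos2\pi z_3+2\cos2\pi z_4\,.
\end{equation}
These are the four scalars of the vector multiplet.

By \eqref{susyblock} the right-moving block equals $-\frac12$ in every sector. The left-moving block is given by \eqref{leftblock}. We have $G(0)=0$, while at $\omega=\frac12,\frac{1+\tau}2,\frac\tau2$ the function $G$ takes the values
\begin{equation}
f_i=\frac{\theta_i(0)\,\theta_i(z_3+z_4)}{\theta_i(z_3)\,\theta_i(z_4)}\,,\qquad i=2,3,4\,.
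\end{equation}
It follows that
\begin{equation}
\mathscr{Z}_\perp=\tfrac12\,\phi(z|\tau)-\tfrac14\,,\qquad \phi=\tfrac12\,\psi\,(f_2+f_3+f_4)\,.
\label{phi}
\end{equation}

In the odd-odd spin structure the transverse fermions give $\prod_a\theta_1$ on each side. They cancel the transverse bosons up to a constant sign, in every sector. The remaining fields, namely those of the base torus and the ghosts, do not couple to $v$ and $w$. Hence this contribution is independent of the twists, as is the term $-\frac14$ in \eqref{phi}.

We remove both by subtracting the integrand of a reference background with the same $T$ and $U$, but with $v=0$ and $\nu=\frac12\epsilon_-$. There $z_2+z_3=0$ and $\phi=0$. The normalised free energy is
\begin{equation}
\mathscr{F}=\re\log\frac{Z}{Z_{\rm ref}}\bigg|_{\rm genus\ one}=\frac{T_2}{4}\int_{\mathcal{F}}\frac{d^2\tau}{\tau_2^2}\sum_{(l_2,n_2)\neq(0,0)}\ \sum_{l_1,n_1}e^{-S}\,\phi(z|\tau)\,.
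\label{torus}
\end{equation}
Modular transformations permute the $f_i$. The exponential factors they produce cancel in $\phi$, since
\begin{equation}
(z_1+z_3)^2+(z_2+z_3)^2+(z_3+z_4)^2=z_1^2+z_2^2+z_3^2+z_4^2\,.
\end{equation}
The summand of \eqref{torus} is therefore invariant under the joint action of $\mathrm{SL}(2,\mathbb{Z})$ on $\tau$ and $(l,n)$.

\subsection{Convergence}

The left-movers are not supersymmetric, so $\phi$ can grow at the cusp, and it also has small denominators. We now show that the integral can nevertheless be unfolded if
\begin{equation}
R^2>\alpha'\,,\qquad T_2>2mR\,.
\label{domain}
\end{equation}
Both conditions are compatible with the limit \eqref{ftlimit}.

For real $\alpha,\beta$ the function $\varTheta=e^{-\pi\tau_2\beta^2}|\theta_1(\alpha-\tau\beta|\tau)|$ has period one in both variables. For $\tau\in\mathcal{F}$ the product formula for $\theta_1$ gives
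\begin{equation}
c_1\max(\|\alpha\|,\|\beta\|)\ \le\ e^{\pi\tau_2(\frac12-\|\beta\|)^2}\,\varTheta\ \le\ c_2\,,
\label{thetabound}
\end{equation}
with absolute positive constants. By \eqref{riemann} and \eqref{leftblock}, $|\psi\,G(\omega)|$ is a product of four $\varTheta$'s divided by four $\varTheta$'s. The Gaussian factors cancel because $z\mapsto z'$ is orthogonal. Since $(l_2,n_2)\ne(0,0)$, the condition \eqref{dioph} bounds the small denominators by a fixed power of $|l|+|n|$.

It remains to bound the exponentials. For $n_2\neq0$, eq.~\eqref{thetabound} allows a growth of at most $e^{\pi\tau_2}$, whereas $\re S\ge\pi\tau_2R^2/\alpha'$. For $n_2=0$, put $b=\|n_1/N\|$. If $h=0$, the values of $\|\beta\|$ are $(0,0,b,b)$ in both numerator and denominator, and there is no growth. If $h=1$, they are $(\frac12,\frac12,b,b)$ and $(0,0,\frac12-b,\frac12-b)$, and the growth is
\begin{equation}
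e^{2\pi\tau_2b}\le e^{2\pi\tau_2|n_1|/N}\,,\qquad\text{whereas}\qquad \re S\ge\frac{\pi\tau_2n_1^2r^2}{\alpha'}=\frac{\pi\tau_2n_1^2}{N}\,\frac{T_2}{mR}\,.
\end{equation}
In the domain \eqref{domain} the summand is thus bounded by a power of $|l|+|n|$ times $e^{-\delta\re S}$, for some $\delta>0$. On $\mathcal{F}$ we have $\re S\ge c_3(|l|^2/\tau_2+\tau_2|n|^2)$. Hence the terms with $n\neq0$ are absolutely summable and integrable.

For $n=0$ and fixed $l_2$, the function $\phi$ is bounded and the sum over $l_1$ is $O(\sqrt{\tau_2})$, so the integral again converges absolutely. The only remaining sum is over $l_2$ at $n=0$. This is the perturbative series already met in \eqref{annulus}, and we treat it term by term in the modular invariant $p=\gcd(l_2,n_2)$.

\subsection{Evaluating the integral}

The orbits with $D=0$ are represented by $n=0$ and $(l_1,l_2)=(l,\pm p)$, integrated over the strip $|\tau_1|\le\frac12$. Here $z$ is real, and $\phi$ is a power series in $q$. The integral over $\tau_1$ selects its constant term
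\begin{equation}
\phi_0(z)=\psi_0(z)\left[1+\frac{\cos\pi(z_3+z_4)}{2\cos\pi z_3\,\cos\pi z_4}\right].
\label{phi0}
\end{equation}
This is even in $z$, and the integral over $\tau_2$ gives
\begin{equation}
\mathscr{F}_{D=0}=\frac{U_2}{2\pi}\sum_{p=1}^\infty\sum_{l\in\mathbb{Z}}\frac{\phi_0(lv+pw)}{l^2+p^2U_2^2}\,.
\end{equation}
The numerator has period $N$ in $l$, so the inner sum is a finite combination of the sums \eqref{poisson}. The outer sum converges exponentially after continuation to $\im\epsilon_{1,2}>0$.

The orbits with $D>0$ are represented by
\begin{equation}
n=(k,0)\,,\qquad l=(j,p)\,,\qquad k,p\ge1\,,\qquad 0\le j<k\,,
\end{equation}
and each is integrated over two copies of the upper half-plane $\mathbb{H}$. Let $\tau_*=(j+pU)/k$, and let $\rho$ be the hyperbolic distance from $\tau$ to $\tau_*$. The second form of \eqref{action} becomes
\begin{equation}
S=\pi T_2\,kp\,\frac{|\tau-\tau_*|^2}{\tau_2\,\im\tau_*}-2\pi iTkp=2\pi T_2\,kp\,(\cosh\rho-1)-2\pi iTkp\,.
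\end{equation}
The function $\tau\mapsto\phi\big(pw+(j-k\tau)v\,\big|\,\tau\big)$ is holomorphic on $\mathbb{H}$, because the $pw_a$ are irrational and so no denominator vanishes. Its average over a hyperbolic circle centred at $\tau_*$ is therefore its value at $\tau_*$. At that point
\begin{equation}
z=p\,(w-Uv)=p\,\zeta\,.
\end{equation}
In geodesic polar coordinates the measure is $\sinh\rho\,d\rho\,d\vartheta$, and we find
\begin{equation}
\int_{\mathbb{H}}\frac{d^2\tau}{\tau_2^2}\,e^{-S}\phi=2\pi\,Q^{kp}\,\phi(p\zeta|\tau_*)\int_0^\infty d\rho\,\sinh\rho\ e^{-2\pi T_2kp(\cosh\rho-1)}=\frac{Q^{kp}}{T_2\,kp}\,\phi(p\zeta|\tau_*)\,.
\end{equation}

Finally, the map $(\tau,l,n)\mapsto(-\bar\tau,-l,n)$ reverses $D$ and sends $z$ to $-\bar z$. It conjugates both $e^{-S}$ and $\phi$, so the orbits with $D<0$ give the complex conjugate of those with $D>0$. Adding the three contributions, we arrive at
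\begin{equation}
\boxed{\ \mathscr{F}=\frac{U_2}{2\pi}\sum_{p=1}^\infty\sum_{l\in\mathbb{Z}}\frac{\phi_0(lv+pw)}{l^2+p^2U_2^2}
+\re\sum_{k,p=1}^\infty\frac{Q^{kp}}{kp}\sum_{j=0}^{k-1}\phi\Big(p\zeta\,\Big|\,\frac{j+pU}{k}\Big)\,.\ }
\label{main}
\end{equation}
This holds at finite $\alpha'$ and $N$ throughout the domain \eqref{domain}. The second term is the real part of a power series in $Q$ without constant term, and it determines that series uniquely. Its coefficients are the Hecke transforms of $\phi$. They are meromorphic in $\epsilon_{1,2}$ and $\mu$, and so extend to complex values of the deformation parameters.

\subsection{The complete free energy}\label{sec:complete}

All the representatives used above have $n_2=0$. They describe a string that winds $k\ge0$ times around $S^1_m$ and travels $p$ times around the time circle, and $h$ tells whether this string is twisted. Accordingly $\mathscr{F}=\mathscr{F}^{\rm tw}+\mathscr{F}^{\rm unt}$, where the two terms are obtained from \eqref{main} by using
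\begin{equation}
\phi^{\rm tw}=\tfrac12\,\psi\,(f_3+f_4)\,,\qquad \phi^{\rm unt}=\tfrac12\,\psi\,f_2\,.
\end{equation}
This splitting is detected by an exact symmetry, the $\mathbb{Z}_2$ under which twisted states are odd. Inserting it along $S^1_R$ multiplies the integrand by the modular invariant sign $(-1)^{hl_2+gn_2}$. This leaves $\mathscr{F}^{\rm unt}$ unchanged and weights the terms of $\mathscr{F}^{\rm tw}$ by $(-1)^p$.

The gauge theory lives in the twisted sector. Its constant term is $\phi_0^{\rm tw}=\psi_0$, and \eqref{poisson} gives
\begin{equation}
\mathscr{F}^{\rm tw}=\re\Bigg[\sum_{p=1}^\infty\frac1p\,\frac{\cos(\pi p\epsilon_-)\,\varPhi_p(0)-\varPhi_p(\mu)}{4\sin\pi p\epsilon_1\,\sin\pi p\epsilon_2}
+\sum_{k,p=1}^\infty\frac{Q^{kp}}{kp}\sum_{j=0}^{k-1}\phi^{\rm tw}\Big(p\zeta\,\Big|\,\frac{j+pU}{k}\Big)\Bigg]\,.
\label{twisted}
\end{equation}
Since $\cos\pi p\epsilon_--\cos\pi p\epsilon_+=2\sin\pi p\epsilon_1\sin\pi p\epsilon_2$, the $p$-th term of the first sum differs from that of \eqref{annulus} with $M=1$ by $\varPhi_p(0)/2p$. This is independent of the twists, and is the effect of dividing by $Z_{\rm ref}$. The perturbative parts of the two realisations thus agree for every $N$.

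Now take the limit \eqref{ftlimit} at a fixed order in $Q$. The average over $j$ keeps only the powers $q^{kn}$ in the expansion of $\phi^{\rm tw}$, so that
\begin{equation}
\frac1k\sum_{j=0}^{k-1}\phi^{\rm tw}\Big(p\zeta\,\Big|\,\frac{j+pU}{k}\Big)=\psi_0(p\zeta)+O(P^p)\,.
\end{equation}
As $P=e^{-2\pi R^2/(\alpha'T_2)}$, there are no corrections in powers of $\alpha'$. The second sum in \eqref{twisted} tends to
\begin{equation}
F_{\rm inst}=\sum_{k,p=1}^\infty\frac{Q^{kp}}p\,\psi_0(p\zeta)=\sum_{p=1}^\infty\frac1p\,\frac{Q^p}{1-Q^p}\,
\frac{\sin\pi p(\mu+\frac12\epsilon_-)\,\sin\pi p(\mu-\frac12\epsilon_-)}{\sin\pi p\epsilon_1\,\sin\pi p\epsilon_2}\,.
\label{Finst}
\end{equation}

We compare this with the instanton partition function of the five-dimensional Abelian theory \cite{Nek,NO},
\begin{equation}
Z_{\rm inst}=\sum_\lambda Q^{|\lambda|}\prod_{s\in\lambda}
\frac{(1-\xi\,t_1^{A+1}t_2^{L})\,(1-\xi^{-1}t_1^{A}t_2^{L+1})}{(1-t_1^{A+1}t_2^{L})\,(1-t_1^{A}t_2^{L+1})}\,.
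\end{equation}
Here $\lambda$ runs over Young diagrams, $A$ and $L$ are the arm and leg lengths of the box $s$, and $t_1=e^{2\pi i\epsilon_1}$, $t_2=e^{-2\pi i\epsilon_2}$, $\xi=e^{2\pi i\zeta_3}$. The $q,t$-Nekrasov-Okounkov formula, Theorem 1.3 of \cite{RW} (see also \cite{IKS,PS,CNO}), states that, as power series in $Q$,
\begin{equation}
\log Z_{\rm inst}=\sum_{k,p=1}^\infty\frac{Q^{kp}}{p}\,\frac{(1-\xi^pt_1^p)(1-\xi^{-p}t_2^p)}{(1-t_1^p)(1-t_2^p)}\,.
\end{equation}
The last fraction is $\psi_0(p\zeta)$, and hence $F_{\rm inst}=\log Z_{\rm inst}$. Up to the twist-independent normalisation noted above, we conclude that in the field theory limit
\begin{equation}
\boxed{\ \mathscr{F}^{\rm tw}\ \longrightarrow\ \re\big(F_{\rm pert}+\log Z_{\rm inst}\big)\,.\ }
\label{complete}
\end{equation}
The result of \cite{AAS} is the term of order $Q^0$.

The untwisted sector does not vanish in this limit. Its $Q$-dependent part becomes
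\begin{equation}
\re\sum_{p=1}^\infty\frac1p\,\frac{Q^p}{1-Q^p}\,\psi_0(p\zeta)\,\frac{\cos\pi p\epsilon_+}{2\cos\pi p\zeta_3\,\cos\pi p\zeta_4}\,.
\label{bulk}
\end{equation}
It comes from the winding modes of the ten-dimensional supergravity multiplet. These propagate away from the fixed locus and do not belong to the gauge theory. Bulk factors of this kind also occur in ADHM computations with orientifolds \cite{HKK}.

\subsection{The genus expansion and the four-dimensional limit}

The instanton corrections to the individual couplings of \cite{AAS} follow from \eqref{Finst}. We write $\psi_0$ in the first form of \eqref{psi0} and use $e^{xt}/(e^t-1)=\sum_nB_n(x)\,t^{n-1}/n!$, with $B_n=B_n(0)$. At each order in $Q$ this gives
\begin{equation}
\begin{split}
F_{\rm inst}=\sum_{\substack{g_1,g_2\ge0\\ g_1+g_2\ {\rm even}}}\frac{(2\pi i\epsilon_1)^{g_1-1}(2\pi i\epsilon_2)^{g_2-1}}{g_1!\,g_2!}\sum_{k=1}^\infty
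\Big[&B_{g_1}(\tfrac12)\,B_{g_2}(\tfrac12)\sum_\pm{\rm Li}_{3-g_1-g_2}\big(Q^ke^{\pm2\pi i\mu}\big)\\
&-2(-1)^{g_1}B_{g_1}B_{g_2}\,{\rm Li}_{3-g_1-g_2}\big(Q^k\big)\Big]\,.
\end{split}
\end{equation}
The four-dimensional theory is reached by sending $R\to0$ at fixed $Q$, with $\epsilon_{1,2}$ and $\mu$ proportional to $R$. The ratio of sines in \eqref{Finst} becomes independent of $p$, and
\begin{equation}
F_{\rm inst}\ \longrightarrow\ -\frac{\mu^2-\frac14\epsilon_-^2}{\epsilon_1\epsilon_2}\,\sum_{k=1}^\infty\log\,(1-Q^k)\,.
\end{equation}
For $\epsilon_+=0$ this is the logarithm of the product formula of \cite{NO}.

\section{The comparison with D-instantons}\label{sec:adhm}

Eq.~\eqref{main} contains more than its field theory limit, and the additional terms can be tested in the S-dual orientifold. One D1-brane wrapped on the torus carries the $\mathrm{Sp}(1)$ ADHM gauge theory with $\mathrm{SO}(2)$ flavour symmetry. Its fields are those of the D0-D4-O4$^-$ system of \cite{HKK}, lifted to two dimensions. We now prove that its elliptic genus equals $\phi(\zeta|U)$, the coefficient of $Q$ in \eqref{main}.

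In this section $\theta(x)=\theta_1(x|U)$, the functions \eqref{psiG} are evaluated at $z=\zeta$ and $\tau=U$, and a $\pm$ inside $\theta$ stands for a product over signs. Let $a$ be the $\mathrm{SO}(2)$ Wilson line. The rank-one localisation formula \cite{BEHT} expresses the elliptic genus as the sum of the residues of the one-loop determinant at the poles of the positively charged fields, divided by the order of the Weyl group. Here it reads $Z_1=\frac12\psi\sum{\rm Res}\,I(u)$, with
\begin{equation}
I(u)=\frac{\theta'(0)\,\theta(\zeta_3+\zeta_4)}{\theta(\zeta_3)\,\theta(\zeta_4)}\,
\frac{\theta(\pm2u)\,\theta(\epsilon_+\pm2u)}{\theta(\zeta_3\pm2u)\,\theta(\zeta_4\pm2u)}\,
\frac{\theta(\mu\pm u\pm a)}{\theta(\frac12\epsilon_+\pm u\pm a)}\,.
\end{equation}
The overall sign is a convention for $(-1)^F$. There are ten relevant poles,
\begin{equation}
u=\pm a-\tfrac12\epsilon_+\,,\qquad u=\omega-\tfrac12\zeta_3\,,\qquad u=\omega-\tfrac12\zeta_4\,,\qquad \omega\in\left\{0,\tfrac12,\tfrac U2,\tfrac{1+U}2\right\}.
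\end{equation}
Recall that $\epsilon_+=-\zeta_3-\zeta_4$ and $2\mu=\zeta_3-\zeta_4$, and set $s_3=\zeta_3+\frac12\zeta_4$ and $s_4=\zeta_4+\frac12\zeta_3$. Direct substitution gives the residues
\begin{equation}
G(\pm2a+\zeta_3+\zeta_4)\,,\qquad \tfrac12H_3(a+\omega)\,,\qquad \tfrac12H_4(a+\omega)\,,
\end{equation}
where
\begin{equation}
H_3(a)=\frac{\theta(\zeta_3)\,\theta(2s_3)}{\theta(2\zeta_3)\,\theta(\zeta_3-\zeta_4)}\,\frac{\theta\big(a\pm(\zeta_3-\frac12\zeta_4)\big)}{\theta(a\pm s_3)}\,,
\end{equation}
and $H_4$ is obtained by exchanging the labels $3$ and $4$.

Both $G$ and $H_3$ are elliptic functions with two simple poles, so they are determined by their residues and one zero. With
\begin{equation}
\mathscr{L}=\frac{\theta'}{\theta}\,,\qquad K=\frac{\theta(\zeta_3)\,\theta(\zeta_4)}{\theta'(0)\,\theta(\zeta_3-\zeta_4)}\,,
\end{equation}
the zeros at $x=0$ and $a=\zeta_3-\frac12\zeta_4$ give
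\begin{equation}
\begin{split}
G(x)&=K\left[\mathscr{L}(x+\zeta_3)-\mathscr{L}(x+\zeta_4)-\mathscr{L}(\zeta_3)+\mathscr{L}(\zeta_4)\right],\\
H_3(a)&=K\left[\mathscr{L}(a-s_3)-\mathscr{L}(a+s_3)+\mathscr{L}(\zeta_4)+\mathscr{L}(2\zeta_3)\right].
\end{split}
\end{equation}
The duplication formula for $\theta_1$ implies $\sum_\omega\mathscr{L}(x+\omega)=2\mathscr{L}(2x)+{\rm const}$. Writing $\varDelta_i=\mathscr{L}(2a+2s_i)-\mathscr{L}(2a-2s_i)$, the three groups of poles contribute
\begin{equation}
\begin{split}
\sum_\pm G(\pm2a+\zeta_3+\zeta_4)&=K\left[\varDelta_3-\varDelta_4-2\mathscr{L}(\zeta_3)+2\mathscr{L}(\zeta_4)\right],\\
\tfrac12\sum_\omega H_3(a+\omega)&=K\left[-\varDelta_3+2\mathscr{L}(\zeta_4)+2\mathscr{L}(2\zeta_3)\right],\\
\tfrac12\sum_\omega H_4(a+\omega)&=K\left[\varDelta_4-2\mathscr{L}(\zeta_3)-2\mathscr{L}(2\zeta_4)\right].
\end{split}
\label{threegroups}
\end{equation}
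The Wilson line drops out of the sum, which is
\begin{equation}
K\left[2\mathscr{L}(2\zeta_3)-2\mathscr{L}(2\zeta_4)-4\mathscr{L}(\zeta_3)+4\mathscr{L}(\zeta_4)\right]=\sum_\omega G(\omega)=f_2+f_3+f_4\,.
\end{equation}
Therefore
\begin{equation}
Z_1=\phi(\zeta|U)\,.
\end{equation}
The agreement holds for all $N$ and includes the untwisted sector.

It also confirms the splitting of Section~\ref{sec:complete}. For $P\to0$ followed by $\im a\to\infty$, the first line of \eqref{threegroups} tends to $2$. The poles attached to the D5-brane then give the gauge instanton $\psi_0(\zeta)$, and those attached to the orientifold plane give the first term of \eqref{bulk}.

\section{Conclusions}\label{sec:concl}

We have computed the one-loop free energy of two string vacua that contain the $\mathscr{N}=2^*$ theory on the general $\varOmega$ background. For the D5-brane model of \cite{AAS}, placed on the flat geometry \eqref{ident}, the annulus equals the perturbative Nekrasov free energy at finite $\alpha'$ and $N$, for any $\mathrm{U}(M)$. For the closed-string realisation of the Abelian theory, the torus amplitude is given exactly by \eqref{main}. Its twisted sector reduces to the full Nekrasov free energy, so that one world-sheet integral yields both the one-loop determinant and the whole sum over Young diagrams.

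Our computation concerns the real part of the one-loop amplitudes. We have not computed the phase from the odd spin structures, nor studied higher genera. The method for the instantons is also specific to the Abelian theory, since in the closed-string frame the W-bosons of a larger gauge group are D-strings.

S-duality suggests that the exponential of the $Q$-series in \eqref{main} generates the elliptic genera of the $\mathrm{Sp}(k)$ ADHM theories with $\mathrm{SO}(2)$ flavour for all $k$. We proved this for $k=1$. For $k>1$ it is a prediction, on which none of the results above depends.

\end{document}
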